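\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,bm}

\begin{document}

\title{A Fermi surface sharper than the diffraction limit from all atoms of a trapped gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two effects blur the Fermi step in time-of-flight experiments: the nonuniform density of a trapped cloud, and diffraction due to its finite size. Probing only the central atoms reduces the first at the cost of signal. A box trap leaves the second, which limits the relative width of the step to order $N^{-1/3}$ for $N$ atoms. We show theoretically that both are removed if the trapping potential is taken away by a straight edge that moves across the cloud. Every atom then leaves with its in-trap energy, plus a known offset, converted into kinetic energy. We prove that the rms error in its speed is at most nine times the speed of the edge, apart from a term set by the evanescent tail of its orbital. This constant does not depend on the orbital, the trap shape, or $N$. In a harmonic trap, three edges yield the Fermi-Dirac distribution orbital by orbital.
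\end{abstract}

\maketitle

At zero temperature, a uniform gas of noninteracting fermions fills all momentum states up to $k_F$ and none beyond. At temperature $T$ and chemical potential $\mu$ the occupation is
\begin{equation}\label{FD}
n(k)=\frac{1}{e^{(k^2/2-\mu)/k_BT}+1},
\end{equation}
where, as throughout, $\hbar=m=1$. Ultracold atoms give direct access to this function. The sharpness with which they display its step limits how well the step can be used to measure a low temperature or, in an interacting gas, the quasiparticle weight.

In a harmonic trap the local $k_F$ varies across the cloud, and the step is lost. Drake \emph{et al.}\ recovered it by optically pumping away the outer atoms, keeping 40\% or less of the gas with a residual spread in $k_F$ of up to 8\% \cite{Drake}. Box traps later made such selection unnecessary \cite{Mukherjee,Hueck}, although the step of a finite box has a width of its own \cite{DeBruyne}. Tomography \cite{Zhang} and phase-space microscopes \cite{Cooper} have been proposed as other routes to local momentum information. Here we describe a release that keeps every atom, has no broadening from the density variation, and gives a step narrower than sudden release from a box allows. All results are analytical.

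The idea is to conserve each atom's energy during the release rather than its momentum. Emitted particles have long been used to read out energies, in field emission \cite{Gadzuk}, atomic photoemission \cite{Stewart}, and theories of output coupling and tunneling \cite{Pires,Lode}. Slowly lowered traps and swept barriers have been used to measure and select energies \cite{Alt,Myrskog}. Closest to our scheme, Kostadinov and Simeonov recently considered slowly lowering one wall of a box, so that a particle escapes with the energy its level has at that moment \cite{Kostadinov}. Our contribution is a release that preserves the \emph{original} energies in a general trap, together with a finite-time error bound that is uniform over orbitals and atom number.

The limit to be overcome is the following. Suppose that a gas, in any state, is confined to a ball of radius $R_0$ and is released suddenly. Its momentum distribution is the Fourier transform of a function supported within radius $2R_0$. Bernstein's inequality states that a bounded function $f$ with such a spectrum obeys $|\nabla f|\le 2R_0\sup|f|$ \cite{Boas}. Taking $f=n-n_{\max}/2$ gives $|\nabla n|\le R_0n_{\max}$. A fall from $3/4$ to $1/4$ of the maximum therefore takes an interval $\delta k\ge1/(2R_0)$. For $N$ atoms of one spin state in a spherical box, $k_FR_0=(9\pi N/2)^{1/3}$, and so
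\begin{equation}\label{limit}
\delta k/k_F\ge 0.2\,N^{-1/3}.
\end{equation}
About $0.6N^{2/3}$ modes lie in a shell of this width. Spatial selection, which only reduces $R_0$, cannot help.

We consider noninteracting atoms in a trap $V(\bm r)\ge0$ in any dimension, with $\bm r=(\bm r_\perp,z)$ and $V(0)=0$. We assume that $V$ is continuously differentiable, tends to infinity at large $|\bm r|$, satisfies $|\nabla V|^2\le C(1+V)$ for some constant $C$, and does not increase with $z$ for $z<0$. Choose a plane $z=R\ge0$. Let $F(z)\ge0$ be a bounded nondecreasing function such that $\partial_zV\le F(z)$ for $0\le z\le R$ and all $\bm r_\perp$, and define
\begin{equation}
\Theta=\int_0^RF(z)\,dz .
\end{equation}
Any harmonic trap qualifies, with $\Theta=\omega_z^2R^2/2$.

The release starts at $t=0$, when the Hamiltonian is changed to
\begin{equation}\label{H}
H(t)=\tfrac12\bm p^2+[W+V(\bm r)]\,\theta\big(a(t)-z\big).
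\end{equation}
Here $\theta$ is the step function, and $W>0$ is a uniform offset with $W\ge16\Theta$. The edge moves as $a(t)=R-ut$ until a time $\tau$ at which $a(\tau)\le0$, and then stays at rest. This describes a trap made of repulsive light with a shadow advancing across it. Atoms in the light feel the original force, and atoms in the shadow are free.

Our main result concerns an atom with a real, normalized initial wave function $\psi$. For $\epsilon\ge0$ put
\[
E=W+\epsilon,\quad q_0=\sqrt{2E},\quad \beta=\|[H(0)-E]\psi\|,
\]
and suppose that $u\le q_0/100$ and $\beta\le E/100$. Then the atom leaves the trap with probability one, and the distribution of its speed $q$ converges at long times to a limit in which
\begin{equation}\label{main}
\sigma\equiv\big\langle(q-q_0)^2\big\rangle^{1/2}\le 9u+\frac{2\beta}{q_0}.
\end{equation}

A second bound covers arbitrary initial states. Let $S$ be the propagator from $0$ to $\tau$, let $X(t)=W/[H(t)+W]$, and let $\delta=8u/\sqrt{2W}+8u^2/W$. If $\delta<1$, then
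\begin{equation}\label{op}
\|S^\dagger X(\tau)S-X(0)\|\le\frac{\delta}{1-\delta}.
\end{equation}
We will show that the final distribution of $q^2/2$ is that of $H(\tau)$. Equation (\ref{op}), with polynomial approximation of test functions, then implies that it approaches the initial distribution of $H(0)$ as $u/\sqrt W\to0$, uniformly over states and traps. Both bounds are proved below, after their consequences.

For an ideal Fermi gas, take $\psi$ to be a trap orbital, which can be chosen real, and $\epsilon=\epsilon_n$ its energy. Then $\beta=\|(W+V)\theta(z-R)\psi\|$ involves only the tail of the orbital beyond $R$. The radial distribution after release is
\begin{equation}\label{radial}
\frac{dN}{dq}=\sum_n n\big(\sqrt{2\epsilon_n}\big)\,\mathcal P_n(q),
\end{equation}
where $\mathcal P_n$ is a normalized line obeying Eq.~(\ref{main}). The variable $k=\sqrt{q^2-2W}$ is the momentum that the atom's energy corresponds to at the trap center. Dividing out the known density of states thus leaves Eq.~(\ref{FD}) for a homogeneous gas at the central chemical potential, up to the linewidth. No local density approximation is involved.

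As an example, take a harmonic trap, $W=16\Theta$, and a sweep from $R$ to $-R$. Past its turning point $z_n$, an orbital decays at least as fast as $e^{-\omega_z(z-z_n)^2/2}$. Hence $\beta$ is exponentially small in $\Theta/\omega_z$ for all $\epsilon\le\Theta/2$. For these orbitals $q_0\le\sqrt{33\Theta}$, and $u=2R/\tau$. Apart from the $\beta$ term, the energy resolution is
\begin{equation}\label{res}
q_0\sigma\le\frac{150\,\Theta}{\omega_z\tau}.
\end{equation}
With $\Theta$ a fixed multiple of the Fermi energy $E_F$, a given relative resolution needs a number of trap periods that is independent of $N$. A sweep with $\omega_z\tau\gg N^{1/3}$ beats Eq.~(\ref{limit}).

One can go further and resolve individual orbitals. Give each of the three terms of a harmonic potential its own offset $W=16\Theta$ and its own edge. The evolution factorizes, and Eq.~(\ref{main}) applies along each axis $j$. Consider the orbitals whose three one-dimensional energies are all at most $\Theta/2$. Along axis $j$ their lines are separated by at least $d_j=\omega_j/\sqrt{33\Theta}$. Assign to each orbital a cell in momentum space with sides $d_j$, centered on its three values of $q_0$. Let $s$ be the largest ratio $\sigma/d_j$ among these lines. For $s\le0.1$, the mean number of atoms $N_n$ found in cell $n$ obeys
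\begin{equation}\label{cells}
\big|N_n-n\big(\sqrt{2\epsilon_n}\big)\big|\le36s^2+N_c .
\end{equation}
Here $N_c$ is the mean population of all other orbitals, which vanishes at $T=0$ if $\Theta\ge2E_F$.

To see this, apply Chebyshev's inequality along one axis. An atom misses its own interval with probability at most $4s^2$. It lands in an interval $l\ne0$ levels away with probability at most $s^2/(|l|-\frac12)^2$, and these bounds sum to $\pi^2s^2$. Since occupations are at most one, a cell loses at most $12s^2$ atoms and gains at most $(1+\pi^2s^2)^3-1+N_c\le36s^2+N_c$.

At $T=0$ and small $s$, each cell inside the Fermi sphere therefore holds one atom and each cell outside holds none, up to this error. There is no shell of partly filled modes. For incommensurate frequencies, the step is located to within the level spacing, whose mean is $E_F/3N$. The relative resolution is then of order $N^{-1}$ instead of $N^{-1/3}$. By Eq.~(\ref{res}), the time required at fixed $s$ grows only as $N^{1/3}$ trap periods.

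If some atoms can be spared, the density variation can be eliminated with no sweep at all. Set $R=u=0$, so that any $W>0$ is allowed. First remove the atoms at $z>0$ by optical pumping. As in Ref.~\cite{Drake}, we count only atoms that scatter no photon, so the pumping multiplies each orbital by a survival amplitude $M(z)$. Take $M=1$ for $z<-L$, $M=\sin^2(\pi z/2L)$ for $-L<z<0$, and $M=0$ for $z>0$. The potential cancels exactly in
\[
(H-E)M\psi=-M'\partial_z\psi-\tfrac12M''\psi ,
\]
and $H$ is conserved. The line of orbital $n$ has the calculable weight $\|M\psi_n\|^2$. At $T=0$ we have $\|\partial_z\psi_n\|\le k_F=\sqrt{2E_F}$. If a fraction $\eta$ of the atoms survives, their rms energy error is therefore at most
\begin{equation}
\frac{1}{\sqrt\eta}\left(\frac{\pi k_F}{2L}+\frac{\pi^2}{4L^2}\right).
\end{equation}
Choosing $L$ to be one eighth of the axial cloud radius gives $\eta\approx0.42$ for a Thomas-Fermi profile, and an error below $20\,\omega_z$. For the parameters of Ref.~\cite{Drake} ($\omega_z/2\pi=16$~Hz, $E_F/2\pi\approx7.3$~kHz), this corresponds to 2.2\% of $k_F$, compared with up to 8\% at a similar fraction. At fixed $\eta$ it scales as $N^{-1/3}$, like a box.

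The moving edge also preserves the jump of an interacting Fermi liquid. In this paragraph only, we use the local density approximation, with a local distribution $n_{\bm r}(k)$ that drops by $Z(\bm r)$ at $k_F(\bm r)$. Sudden release gives a continuous distribution for any probed region, because each value of $k_F(\bm r)$ occupies zero volume. Suppose instead that the interactions are switched off suddenly, and that $V=E_F-k_F(\bm r)^2/2$ is imposed inside the cloud, with $E_F=k_F(0)^2/2$. We assume that this $V$ extends to a potential satisfying the conditions above. By Eq.~(\ref{op}), a slow sweep measures
\begin{equation}
\frac{dN}{d\epsilon}=\int_{V<\epsilon}\frac{d^3r}{2\pi^2}\,\kappa\,n_{\bm r}(\kappa),\qquad
\kappa=\sqrt{2[\epsilon-V(\bm r)]}.
\end{equation}
At $\epsilon=E_F$, $\kappa$ crosses $k_F(\bm r)$ at all positions at once. After division by the density of states, the signal has a true discontinuity of height $\int k_FZ\,d^3r/\int k_F\,d^3r$.

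We now prove Eqs.~(\ref{main}) and (\ref{op}). Fishman and Soffer have bounded the energy change under slow driving by a time-integrated local density \cite{Fishman}. The difficulty here is that the well behind the edge has resonances with exponentially long lifetimes. We use a positive commutator of the Morawetz-Lavine type \cite{Morawetz,Lavine} with an exponential weight. Related weights give stationary estimates outside trapping regions \cite{Datchev}.

In the frame of the edge, the coordinate is $y=z-a(t)$, the momentum is $P=p_z+u$, and the Hamiltonian is $\tilde H=(P^2+\bm p_\perp^2)/2+(W+V)\theta(-y)$. Only $V$ depends on time. The bound on $\nabla V$ makes the domain of $\tilde H$ independent of time, so a unitary propagator exists and preserves this domain \cite{Reed}. Unless stated otherwise, states are taken from it. Let
\[
\Pi(t)=\int d\bm r_\perp\,(W+V)|\psi|^2\Big|_{y=0}
\]
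be the force exerted by the edge. For a bounded weight $g(y)$ with two bounded derivatives, put $A=\mathrm{Re}\langle g\psi,P\psi\rangle$. The continuity equation for momentum gives \cite{cutoff}
\begin{align}
\frac{dA}{dt}={}&\int\Big[g'|\partial_y\psi|^2+\tfrac14g''\partial_y|\psi|^2\Big]d\bm r\nonumber\\
&-\int_{y<0}g\,\partial_zV\,|\psi|^2d\bm r+g(0)\Pi .\label{mor}
\end{align}
The laboratory energy is $H=\tilde H-uP+u^2/2$, and $d\langle\tilde H\rangle/dt=-u\langle\theta(-y)\partial_zV\rangle$. Combining this with Eq.~(\ref{mor}) for $g=1$ yields
\begin{equation}\label{work}
\frac{d\langle H\rangle}{dt}=-u\,\Pi .
\end{equation}
We thus need a bound on $\int\Pi\,dt$ that does not grow with $\tau$.

Let $\lambda_0=\sqrt W/4$, so that $\lambda_0^2\ge\Theta$, and define
\begin{equation}
\lambda(y)=\begin{cases}
\lambda_0,& y\le-R,\\
\lambda_0+\lambda_0^{-1}\int_0^{y+R}F(z)\,dz,& -R<y<0,\\
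-2\lambda_0,& y>0.
\end{cases}
\end{equation}
Set $\Phi(y)=\int_0^y\lambda$ and $g(y)=\int_{-\infty}^ye^{2\Phi}$. For $y<0$ we have $\lambda_0\le\lambda\le2\lambda_0$, and integration gives
\begin{equation}\label{g}
\frac{g'(y)}{4\lambda_0}\le g(y)\le\frac{g'(y)}{2\lambda_0}\qquad(y\le0).
\end{equation}
Since $g'(0)=1$, it follows that $g(\infty)=g(0)+1/(4\lambda_0)\le2g(0)$.

With $\phi=e^\Phi\psi$, the bracket in Eq.~(\ref{mor}) equals $|\partial_y\phi|^2-\frac12\lambda\,\partial_y|\phi|^2$. Integrating its second term by parts produces a bulk term and a surface term,
\begin{align}
&\int_{-R<y<0}\frac{F(y+R)}{2\lambda_0}\,g'|\psi|^2d\bm r\nonumber\\
&\qquad-\frac{\lambda(0^-)+2\lambda_0}{2}\int d\bm r_\perp|\psi|^2\Big|_{y=0}.
\end{align}
The bulk term outweighs the trap force in Eq.~(\ref{mor}). Indeed, $\partial_zV$ can be positive at $y<0$ only if $0\le z\le y+R$. There it is at most $F(y+R)$, while $g\le g'/(2\lambda_0)$. The coefficient of the surface term has magnitude at most $2\lambda_0\le8\lambda_0^2g(0)=Wg(0)/2$, so this term is at least $-g(0)\Pi/2$. For every edge position $a\le R$, we conclude that
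\begin{equation}\label{pos}
\frac{dA}{dt}\ge\|\partial_y\phi\|^2+\tfrac12g(0)\Pi .
\end{equation}

Write $H_i=H(0)$ and $H_f=H(\tau)$, and define the form
\[
b(\chi,\psi)=\langle\chi,H_i\psi\rangle-\langle S\chi,H_fS\psi\rangle .
\]
By Eq.~(\ref{work}), $b(\chi,\chi)=u\int_0^\tau\Pi\,dt\ge0$. For normalized $\chi$, let $v_i=\sqrt{2\langle H_i\rangle}$ and $v_f=\sqrt{2\langle H_f\rangle}\le v_i$, evaluated in the initial and final states. The potential is nonnegative, so $|A|\le2g(0)(v+u)$ at each end of the sweep. Integrating Eq.~(\ref{pos}) gives
\begin{equation}\label{b}
b(\chi,\chi)=\tfrac12(v_i^2-v_f^2)\le4u(v_i+v_f+2u).
\end{equation}

The right side is at most $8u(v_i+u)$. Because $v_i\le\langle H_i+W\rangle/\sqrt{2W}$, this is at most $\delta\langle H_i+W\rangle$. Therefore
\[
(1-\delta)(H_i+W)\le S^\dagger(H_f+W)S\le H_i+W .
\]
Inversion reverses operator inequalities, which proves Eq.~(\ref{op}).

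For Eq.~(\ref{main}), rearrange Eq.~(\ref{b}) as
\[
(v_i-4u)^2\le(v_f+4u)^2+16u^2\le(v_f+6u)^2 .
\]
Thus $v_i\le v_f+10u$. With $Q=\sqrt{2H_f}$, Eq.~(\ref{b}) becomes, for any normalization,
\begin{equation}\label{bf}
b(\chi,\chi)\le8u\big(\|\chi\|\,\|QS\chi\|+6u\|\chi\|^2\big).
\end{equation}
For the real initial state $\psi$ we can do better. It carries no laboratory current, so initially $A=u\int g|\psi|^2\ge0$, and this end of the sweep can be dropped from the estimate. Since $v_i^2\le2(E+\beta)\le1.01q_0^2$,
\begin{equation}
b(\psi,\psi)\le4u(v_i+u)\le4.06\,uq_0 .
\end{equation}

Now let $\sigma=\|(Q-q_0)S\psi\|$, and choose $\chi$ such that
\[
S\chi=(Q-q_0)(Q+q_0)^{-1}S\psi .
\]
Then $q_0^2\|\chi\|^2+\|QS\chi\|^2\le\sigma^2$. This gives $\|\chi\|\le\sigma/q_0$ and $\|\chi\|\,\|QS\chi\|\le\sigma^2/(2q_0)$, so that Eq.~(\ref{bf}) yields $b(\chi,\chi)\le4.48\,u\sigma^2/q_0$. The Cauchy-Schwarz inequality for $b$ now implies
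\begin{align}
\tfrac12\sigma^2&=\langle S\chi,(H_f-E)S\psi\rangle\nonumber\\
&=\langle\chi,(H_i-E)\psi\rangle-b(\chi,\psi)\nonumber\\
&\le\beta\sigma/q_0+4.5\,u\sigma .
\end{align}
This is Eq.~(\ref{main}), provided that $Q$ is the final speed.

To show that it is, consider any solution $\xi(t)$ after the edge has stopped. Equation (\ref{pos}) holds with $u=0$, and $A$ is bounded. Both $\|\partial_y\phi\|^2$ and $\Pi$ are therefore integrable over all later times. Since
\[
|\phi(y)|^2\le2|\phi(0)|^2+2|y|\int|\partial_y\phi|^2dy ,
\]
so is the probability of any slab $|y|<L$. This probability has a bounded time derivative and hence tends to zero. The probability of $y<-L$ is at most $\langle H_f\rangle/\inf_{y<-L}V$, which is small for large $L$. Thus every state eventually leaves every half-space $y<L$. By approximation, this extends to states outside the domain.

Let $G_f=(H_f+1)^{-1}$ and $G_0=(\bm p^2/2+1)^{-1}$. Let $\zeta(y)$ rise smoothly from 0 at $y\le0$ to 1 at $y\ge1$. The potential vanishes wherever $\zeta\ne0$, so
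\[
\zeta G_f-G_0\zeta=G_0\big(\tfrac12\zeta''-\partial_y\zeta'\big)G_f ,
\]
where $\partial_y$ acts on everything to its right. The operator multiplying $G_f$ on the right-hand side is bounded and acts only on the slab $0<y<1$. As $G_f\xi(t)$ is again a solution, we obtain $\|(G_f-G_0)\xi(t)\|\to0$. By induction the same holds for $G_f^l-G_0^l$, and then for continuous functions of these operators. The distribution of $|\bm p|$ therefore converges to that of $Q$, which completes the proof.

The escape is also prompt. With the edge at rest, Eq.~(\ref{mor}) for $g=1$ reads $d\langle p_z\rangle/dt=\Pi+\langle\theta(-y)|\partial_zV|\rangle$, and $\langle p_z\rangle$ can change by at most $2v_f$. In the harmonic example, $|\partial_zV|\ge\omega_z^2R$ throughout the remaining light. The mean time spent there after the sweep is thus at most $2v_f/(\omega_z^2R)<9/\omega_z$.

An experiment would face limits that these bounds do not address. We have taken the moving edge to be sharp and have assumed that there are no collisions or other forces during the release. The emitted cloud has a length of order $q_0\tau$, so reading out its momenta calls for a long flight or a velocity-selective transition \cite{Shkedrov}. The sweep is also slow. For the gas of Ref.~\cite{Drake}, swept radially with $\Theta=2E_F$, Eq.~(\ref{res}) guarantees a resolution of one radial quantum only at $\tau\approx8$~s. Our constants are probably generous, since a classical atom crossing the edge changes its final speed by no more than about $u$. The sweep is best suited to small, tightly confined samples, and the stationary edge to large ones.

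In conclusion, the Fermi step of a trapped ideal gas can in principle be displayed with all of the atoms, with no inhomogeneous broadening, and with a width below the diffraction limit of sudden release. The resolution is set by the speed of a moving edge, through a bound that is the same for every trap in a broad class.

Because Eqs.~(\ref{main}) and (\ref{op}) are single-particle statements, they apply equally to bosons and to nonequilibrium occupations. We expect the release to be useful for thermometry deep in the degenerate regime and for measuring the quasiparticle jump without a box. Extending the bound to an edge of finite optical width is a natural next step.

\begin{thebibliography}{99}
\bibitem{cutoff} States in the domain have locally square-integrable second derivatives. To justify the integrations by parts, multiply $g$ by a smooth cutoff of radius $L$, integrate in time, and let $L\to\infty$. The additional terms are $O(1/L)$ times $\|\psi\|^2+\|\nabla\psi\|^2$, the force term is controlled by the energy, and the term containing $\Pi$ converges monotonically.
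\end{thebibliography}

\end{document}
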